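\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Imag}{Im}

\title[Lagrangian tori in nearly K\"ahler $\CP^3$]{Infinitely many embedded Lagrangian tori in\\ the homogeneous nearly K\"ahler $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homogeneous nearly K\"ahler $\CP^3$ is shown to contain infinitely many non-congruent embedded Lagrangian three-tori, as well as infinitely many embedded Lagrangians diffeomorphic to $\RP^3$ and to $\sphere{1}\times\sphere{2}$. Their volumes are unbounded and their angle functions are non-constant, so that they are neither extrinsically homogeneous nor circle bundles over superminimal surfaces. They are obtained from a singular ordinary differential equation whose small solutions follow a logarithmic recurrence.
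\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is nearly K\"ahler if $(\nabla_XJ)X=0$ for every tangent vector $X$ \cite{gray}. In dimension six, the non-K\"ahler ones are, after scaling, the links of cones with holonomy in $G_2$. Butruille \cite{butruille} proved that there are four simply connected homogeneous examples, namely $\sphere{6}$, $\sphere{3}\times\sphere{3}$, the flag manifold of $\mathbb C^3$ and $\CP^3$. Foscolo and Haskins \cite{FH} found the first compact inhomogeneous ones.

A three-dimensional submanifold on which $\omega=g(J\cdot,\cdot)$ vanishes is called Lagrangian. Since $\omega$ is not closed, this is a much stronger condition than in symplectic geometry. A Lagrangian is minimal \cite{SS} and the cone over it is coassociative. Closed examples are accordingly hard to find, although in $\sphere{6}$ large families are available, see \cite{lotay} and the references there.

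In $\CP^3$, closed Lagrangians have come from two sources. The first is twistor theory: every superminimal surface in $\sphere{4}$ carries a Lagrangian circle bundle, see Storm \cite{storm} and also \cite{konstantinov}. The simplest one is the totally geodesic $\RP^3$, which appears in \cite{xu}. The second source is homogeneity. Aslan \cite{aslan} showed that a Lagrangian invariant under an $\SU(2)$-subgroup is homogeneous, and classified these. Liefsoens and Van der Veken \cite{LV} proved that there are exactly five extrinsically homogeneous Lagrangians, and that no Lagrangian has constant sectional curvature. Both papers attach an angle function to a Lagrangian, and it is constant on all of these examples. To our knowledge, no other closed Lagrangian of $\CP^3$ has been described, and no Lagrangian three-torus was known in it. This leaves the basic question of whether the two sources account for all closed Lagrangians.

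This article shows that they do not, even among embedded submanifolds. In Theorem~\ref{thm:tori} we construct, for every $N\geq4$, an embedded Lagrangian three-torus with non-constant angle function and with volume at least a fixed positive multiple of $N$. Theorem~\ref{thm:lens} gives similar sequences diffeomorphic to $\RP^3$ and to $\sphere{1}\times\sphere{2}$. In particular, the $G_2$-cone over $\CP^3$ of Bryant and Salamon \cite{BS} contains infinitely many non-congruent coassociative cones with an isolated singularity and link a three-torus.

All examples are invariant under a maximal torus of $\Sp(2)$. Reducing to an ordinary differential equation and shooting between symmetric configurations is a standard method going back to Hsiang and Lawson \cite{HL}. It was applied to special Lagrangian cones in \cite{haskins,joyce} and to coassociatives in the Bryant--Salamon manifold in \cite{kawai}. The function $\omega(K_1,K_2)$ that appears in our reduction is the multi-moment map of Russo and Swann \cite{RS}.

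Unlike in \cite{haskins,joyce}, we have no first integral with which to solve the period problem. We work instead near two totally geodesic copies of $\RP^3$ that meet along two circles. A nearby invariant Lagrangian passes back and forth between them through narrow necks. We show that the signed neck sizes $a_k$ satisfy
\[
a_{k+1}+a_{k-1}\approx 0.518\,a_k\log\frac{0.028}{|a_k|}.
\]
The logarithm makes very small necks grow, while necks larger than about $10^{-3}$ are driven through zero. This competition produces the closed solutions. No parameter tends to zero in it, so the error terms have to be bounded with explicit constants. This is done by hand in Section~\ref{sec:small}.

\section{Preliminaries}

\subsection{Nearly K\"ahler $\CP^3$}
We use the description of \cite{LV}. Let $\pi:\sphere{7}\subset\mathbb C^4\to\CP^3$ be the Hopf fibration and $(g_1,J_1)$ the Fubini--Study structure. Put $\langle v,w\rangle=\sum v_k\bar w_k$ and $jz=(-\bar z_2,\bar z_1,-\bar z_4,\bar z_3)$. The complex line spanned by $jz$ projects to a distribution $\mathcal D^2_1$, with orthogonal complement $\mathcal D^4_2$. The nearly K\"ahler structure $(g,J)$ equals $(g_1,-J_1)$ on $\mathcal D_1^2$ and $(2g_1,J_1)$ on $\mathcal D_2^4$, and these distributions are $g$-orthogonal.

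The one-form $\eta=z_1\dd z_2-z_2\dd z_1+z_3\dd z_4-z_4\dd z_3$ satisfies $\eta(v)=\langle v,jz\rangle$. Hence the pull-backs to $\sphere{7}$ of $\omega_1=g_1(J_1\cdot,\cdot)$ and $\omega$ are
\begin{equation}\label{eq:omega}
\omega_1(v,w)=-\Imag\langle v,w\rangle,\qquad
\omega(v,w)=2\omega_1(v,w)+3\Imag\big(\eta(v)\overline{\eta(w)}\big).
\end{equation}

\subsection{The angle function}
On a Lagrangian $\mathcal L$, the tangential part of $J_1$ has eigenvalues $0$ and $\pm i\sin2\theta$. This defines the angle function $\theta\in[0,\pi/4]$ of \cite[Section 6.2]{LV}. It is constant if $\mathcal L$ is extrinsically homogeneous, and it vanishes identically on the circle bundles of \cite{storm}. The condition $\omega|_{\mathcal L}=0$ gives $g(J_1\cdot,\cdot)=\frac43\omega_1$ on $\mathcal L$. Thus $\theta$ vanishes at a point if and only if $\omega_1|_{\mathcal L}$ does.

\subsection{A Legendre function}
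For $x\in[0,1]$ we always write $y=1-x$. Let $\nu=(\sqrt{13}-1)/2$, so that $\nu(\nu+1)=3$, and put
\[
\chi(x)={}_2F_1(-\nu,\nu+1;2;y),\qquad \varphi(x)=y\chi(x).
\]
Then $xy\varphi''+3\varphi=0$, $\varphi(1)=0$ and $\varphi'(1)=-1$. The formulas \cite[15.4.20, 15.8.10]{DLMF} give
\begin{equation}\label{eq:phi0}
\varphi(0)=-\kappa,\qquad \varphi'(x)=3\kappa(\log x+C)+o(1)\quad\text{as }x\to0,
\end{equation}
where, with $\gamma$ Euler's constant,
\[
\kappa=-\frac{\sin\pi\nu}{3\pi}=0.08637\ldots,\qquad
C=2\frac{\Gamma'}{\Gamma}(\nu+1)+2\gamma+\pi\cot\pi\nu=4.598\ldots.
\]

\begin{lemma}\label{lem:legendre}
The following inequalities hold on $(0,1]$.
\begin{enumerate}
\item $-0.1\leq\chi\leq x$ and $|\chi+\kappa|\leq x\big(1.1+0.26\max\{0,\log(1/x)-6.4\}\big)$.
\item $|\varphi|\leq\min\{0.19,y\}$ and $\varphi(1/2)>0$.
\item $|\varphi'|\leq1$ for $x\geq0.0025$.
\end{enumerate}
\end{lemma}

\begin{proof}
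We have $\chi=1-\frac32y+\sum_{n\geq2}\frac{e_n}{n(n+1)}y^n$, where $e_2=\frac32$ and $e_{n+1}=e_n\big(1-\frac3{n(n+1)}\big)$. The $e_n$ decrease, and their limit is $3\kappa$ by \eqref{eq:phi0}. So $\chi$ is convex, which gives $\chi\leq-\kappa+(1+\kappa)x\leq x$.

Since $(x\log x)/y=-1+\sum_{n\geq1}\frac{y^n}{n(n+1)}$, the function $\chi-3\kappa(x\log x)/y$ is convex too. It lies above its tangent at $x=0$, whose slope is $3\kappa(C-\frac43)$. Using $(\log x)/y\geq\log x-1$, we get
\[
\chi+\kappa\geq3\kappa x(\log x+2.26)\geq-0.01.
\]
This proves (1). The series gives $\varphi(1/2)>0$ and $\varphi\leq y-\frac32y^2+(\frac12-\kappa)y^3\leq0.19$, and (2) follows.

Finally, $-\varphi'=1-3y+\sum_{n\geq2}e_ny^n/n$ is convex and is at least $1-3y+\frac34y^2+\frac14y^3\geq-1$. Convexity of $-\varphi'+3\kappa\log x$ gives $-\varphi'\leq3\kappa\log(1/x)+x-3\kappa Cy$, which is below $1$ at $x=0.0025$. As $-\varphi'(1)=1$, (3) follows.
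\end{proof}

\section{Torus-invariant Lagrangian submanifolds}

\subsection{A vector field on the three-sphere}
The maps $z\mapsto(e^{i\alpha}z_1,e^{-i\alpha}z_2,e^{i\beta}z_3,e^{-i\beta}z_4)$ preserve $g$ and $J$. Their quotient by $\pm1$ is a two-torus $T$, with generators $K_1=\partial_\alpha$ and $K_2=\partial_\beta$. It acts freely on the set $\CP^3_{\mathrm{reg}}$ of points with at most one vanishing coordinate.

Let $\sphere{3}\subset\sphere{7}$ be the set of real points, and let $\mathcal O\subset\sphere{3}$ be the preimage of $\CP^3_{\mathrm{reg}}$. The group $\Sigma$ that changes the signs of an even number of coordinates acts freely on $\mathcal O$. Two points of $\mathcal O$ project to the same $T$-orbit if and only if they differ by an element of $\Sigma$. At real points, $K_1$ and $K_2$ are purely imaginary. Therefore
\begin{equation}\label{eq:slice}
\mathcal O/\Sigma\longrightarrow\CP^3_{\mathrm{reg}}/T\quad\text{is an injective immersion.}
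\end{equation}

For $p\in\sphere{3}$, put $w_1=p_1+ip_2$, $w_2=p_3+ip_4$ and
\[
X+iY=w_1^2,\qquad Z+iW=w_2^2,\qquad r=|w_1|^2,\qquad \Delta=XW-ZY.
\]
Then $\mathcal O=\{0<r<1,\ (Y,W)\neq0\}$. Define a vector field $V$ by
\begin{equation}\label{eq:V}
\dot w_1=\tfrac i2\,(3\Delta w_1-W\bar w_1),\qquad
\dot w_2=\tfrac i2\,(3\Delta w_2+Y\bar w_2).
\end{equation}
It is tangent to $\sphere{3}$ and $\Sigma$-invariant. Along its trajectories,
\begin{equation}\label{eq:XYZW}
\dot X=-3\Delta Y,\quad \dot Z=-3\Delta W,\quad \dot Y=3\Delta X-rW,\quad \dot W=3\Delta Z+(1-r)Y.
\end{equation}
In particular, $V$ has no zeros in $\mathcal O$. Moreover, $\eta(V)=\Imag(\bar w_1\dot w_1+\bar w_2\dot w_2)=\Delta$.

\begin{proposition}\label{prop:reduction}
Let $c$ be a trajectory of $V$ in $\mathcal O$. Then $T\cdot\pi(c)$ is an injectively immersed Lagrangian of the nearly K\"ahler $\CP^3$. Its angle function vanishes precisely on the orbits through the points of $c$ where $\Delta=0$. If $c$ is periodic, then $T\cdot\pi(c)$ is an embedded three-torus.
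\end{proposition}

\begin{proof}
At a real point, $\eta(K_1)=-iY$ and $\eta(K_2)=-iW$. So \eqref{eq:omega} gives $\omega_1(K_1,K_2)=\omega(K_1,K_2)=0$ and, as one-forms on $\sphere{3}$,
\begin{align*}
2\omega_1(K_1,\cdot)&=-\dd X,& \omega(K_1,\cdot)&=-\dd X-3Y\eta,\\
2\omega_1(K_2,\cdot)&=-\dd Z,& \omega(K_2,\cdot)&=-\dd Z-3W\eta.
\end{align*}
By \eqref{eq:XYZW}, $\omega$ vanishes on the span of $K_1$, $K_2$ and $V$, and $\omega_1$ does so exactly when $\Delta=0$.

The image of $c$ in $\mathcal O/\Sigma$ is a trajectory of a vector field, hence an injectively immersed line or circle. By \eqref{eq:slice}, $T\cdot\pi(c)$ is a principal $T$-bundle over it. In the periodic case this bundle is compact, hence embedded, and it is trivial because $T$ is connected.
\end{proof}

\begin{remark}
Conversely, every $T$-invariant Lagrangian in $\CP^3_{\mathrm{reg}}$ is locally of this form. Indeed, it lies in the zero set of $\omega(K_1,K_2)=12\Imag(z_1z_2\bar z_3\bar z_4)$, which is $T\cdot\pi(\mathcal O)$, and the forms $\omega(K_i,\cdot)$ are independent on $\mathcal O$.
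\end{remark}

\subsection{A scalar equation}
On $\mathcal O$, write
\[
(Y,W)=\rho(\cos\psi,\sin\psi),\qquad h=X\sin\psi-Z\cos\psi,\qquad \ell=X\cos\psi+Z\sin\psi,
\]
with $\rho>0$, so that $\Delta=\rho h$. The functions $(\psi,h,\ell)$ are local coordinates. They determine $X$ and $Z$, and then $\rho$ and $r$ through
\begin{equation}\label{eq:constraint}
r=\sqrt{X^2+\rho^2\cos^2\psi},\qquad 1-r=\sqrt{Z^2+\rho^2\sin^2\psi}.
\end{equation}
These equations have a unique solution with $\rho>0$ whenever $|X|+|Z|<1$. It has $r\in\{0,1\}$ only if $h=0$ and $\psi\in\frac\pi2\mathbb Z$. The orbits of $\Sigma$ correspond to the identification
\begin{equation}\label{eq:ident}
(\psi,h,\ell)\sim(\psi+\pi,-h,-\ell).
\end{equation}
From \eqref{eq:XYZW} we find
\[
\dot\psi=D:=(1-r)\cos^2\psi+r\sin^2\psi-3h^2,\qquad \dot h=\ell D,\qquad \dot\ell=-hD-3\rho^2h.
\]
Where $D>0$, the trajectories of $V$ therefore correspond to the solutions of
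\begin{equation}\label{eq:scalar}
\frac{\dd^2h}{\dd\psi^2}+h+\frac{3\rho^2}{D}\,h=0,\qquad \ell=\frac{\dd h}{\dd\psi}.
\end{equation}
This equation is invariant under $h\mapsto-h$, under $\psi\mapsto-\psi$ and under $\psi\mapsto\psi+\pi/2$. The zero solution on $(0,\pi/2)$ and on $(\pi/2,\pi)$ describes the two copies of $\RP^3$ mentioned in the Introduction.

\section{Small solutions of the scalar equation}\label{sec:small}

\subsection{The equation on a cell}
We call the intervals $[k\pi/2,(k+1)\pi/2]$ \emph{cells}. By symmetry, it suffices to study $[0,\pi/2]$. There we put
\[
x=\frac{\sin\psi}{\cos\psi+\sin\psi},\qquad u=\frac{h}{\cos\psi+\sin\psi},\qquad \lambda=\rho(\cos\psi+\sin\psi),
\]
and a prime denotes $\dd/\dd x$. Then $(Y,W)=\lambda(y,x)$ and $u=xX-yZ$. Since $xX'=yZ'$ by \eqref{eq:XYZW}, we have
\[
X=u+yu',\qquad Z=-u+xu'.
\]
A substitution gives $D=(\cos\psi+\sin\psi)^2\big(r(1-r)+(r-y)^2-3u^2\big)$, and the equations become
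\begin{equation}\label{eq:cell}
X'=-\frac{3\mu u}{x},\quad Z'=-\frac{3\mu u}{y},\quad u''=-\frac{3\mu u}{xy},\qquad
\mu=\frac{\lambda^2xy}{r(1-r)+(r-y)^2-3u^2}.
\end{equation}
Reflecting the cell interchanges $x$ and $y$. We write
\[
s(t)=\frac1{\sqrt{1+t^2}},\qquad
\mu_*=\frac{\lambda^2xy}{r(1-r)}=s\Big(\frac{X}{\lambda y}\Big)\,s\Big(\frac{Z}{\lambda x}\Big),\qquad
\tau=\frac{u^2}{r(1-r)}.
\]

\begin{lemma}\label{lem:pointwise}
Suppose that $|u|\leq0.012$, $|u'|\leq0.08$ and $(x,u)\neq(0,0),(1,0)$. Then $0.97\leq\lambda\leq1$ and $D>0$, so that \eqref{eq:scalar} is smooth there. Moreover, for $0<x<1$,
\[
\mu_*\leq\mu\leq\frac{\mu_*}{1-3\tau},\qquad \mu\leq1+9.6u^2,\qquad |u''|\leq3.12\min\Big\{1,\frac{|u|}{xy}\Big\}.
\]
\end{lemma}

\begin{proof}
We have $|X|+|Z|\leq0.104$. By \eqref{eq:constraint}, the vectors $(X,\lambda y)$ and $(Z,\lambda x)$ have lengths $r$ and $1-r$. Hence $\lambda\leq1\leq2|u|+\sqrt{\lambda^2+u'^2}$, which gives the bounds on $\lambda$.

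The determinant of the two vectors is $\lambda u$, so $r(1-r)\geq\lambda|u|$ and $3\tau\leq0.038$. The vectors $x(X,\lambda y)$ and $y(Z,\lambda x)$ differ by $(u,0)$, so $|r-y|=|xr-y(1-r)|\leq|u|$. The denominator of $\mu$ thus lies between $(1-3\tau)r(1-r)$ and $r(1-r)$. This proves $D>0$, the first inequality, and $|u''|\leq3/0.962\leq3.12$.

Put $t=u/(\lambda xy)=X/(\lambda y)-Z/(\lambda x)$. Then
\[
\frac1\mu\geq\frac1{\mu_*}-\frac{3|ut|}{\lambda}\geq\sqrt{1+\frac{t^2}2}-\frac{3|ut|}{\lambda}\geq\sqrt{1-\frac{18u^2}{\lambda^2}},
\]
where the last step minimises over $t$. The remaining inequalities follow.
\end{proof}

\begin{definition}
Let $M=0.0025$. A solution on a cell is a function $u\in C^1[0,1]$ that solves \eqref{eq:cell} on $(0,1)$. We put
\[
a=u(0),\qquad \tilde a=u(1),\qquad b=u(0)+u'(0),\qquad A=|a|+|\tilde a|,\qquad U=\max|u|.
\]
Thus $a$ and $\tilde a$ are the end values of $h$, and $b$ is the initial value of $\dd h/\dd\psi$. The solution is \emph{small} if $|a|,|\tilde a|\leq M$, $U\leq0.012$ and $|u'|\leq0.08$. It is \emph{strictly small} if all these inequalities are strict.
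\end{definition}

We will use that $1-s(t)\leq t^2/2$ and $\int_0^\infty(1-s(\alpha/x))\,\dd x=|\alpha|$.

\begin{lemma}\label{lem:mu}
Let $u$ be small, and put $\alpha=|a|/0.97$ and $\tilde\alpha=|\tilde a|/0.97$.
\begin{enumerate}
\item There is a function $e\geq0$ with $\int_0^1e\leq U/2$ such that
\[
|1-\mu|\leq\big(1-s(\alpha/x)\big)+\big(1-s(\tilde\alpha/y)\big)+e.
\]
In particular, $\int_0^1|1-\mu|\leq0.0112$.
\item If $a\neq0$, then $|\mu-s(a/x)|\leq0.02\,s(a/x)$ for $0<x\leq0.1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:pointwise} gives $3\mu\leq3.005$. Since $Z(0)=-a$, integrating \eqref{eq:cell} yields
\[
\frac{|Z|}{\lambda x}\leq\frac\alpha x+Q,\qquad Q=3.11\,U\,\frac{\log(1/y)}{x}.
\]
As $|s''|\leq1$, we get $1-s(Z/(\lambda x))\leq1-s(\alpha/x)+e_0$, where
\[
e_0=Q\,\frac{\alpha x^2}{(x^2+\alpha^2)^{3/2}}+\frac{Q^2}2.
\]
Let $e$ be the sum of $e_0$ and its analogue for the reflected solution. The bound on $1-\mu$ then follows from $\mu\geq\mu_*$. The bound on $\mu-1$ follows from $e\geq(3.11U)^2\geq9.6U^2$. Now
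\begin{gather*}
\int_0^1\frac{\log^2y}{x^2}\,\dd x=\frac{\pi^2}3,\qquad
\int_0^1\Big(\frac{\log(1/y)}x-1\Big)\frac{\dd x}x=1,\\
\int_0^1\frac{x^2\,\dd x}{(x^2+\alpha^2)^{3/2}}\leq\log\frac2\alpha-1+\alpha^2.
\end{gather*}
Since $\alpha\leq0.00258$, these give $\int e_0\leq3.11\cdot0.0172\,U+15.92\,U^2\leq U/4$. This proves (1).

For (2), let $x\leq0.1$. From $|u|\leq|a|+0.08x$ and \eqref{eq:cell} we obtain
\[
\Big|\frac{Z+a}{x}\Big|\leq q:=3.34(|a|+0.04x)\leq0.022,\qquad |Z|\leq0.0047,\qquad |X|\leq0.0825.
\]
By \eqref{eq:constraint}, $1-\lambda\leq|Z|+X^2/(2\lambda y)\leq0.009$. It follows that $s(X/(\lambda y))\geq0.9957$ and $0.991\,s(Z/x)\leq s(Z/(\lambda x))\leq s(Z/x)$. Since $|(\log s)''|\leq1$,
\[
\big|\log s(Z/x)-\log s(a/x)\big|\leq q\,\frac{|a|x}{x^2+a^2}+\frac{q^2}2\leq0.005.
\]
Hence $0.981\leq\mu_*/s(a/x)\leq1.0051$. Furthermore, $r(1-r)\geq\lambda^2y\sqrt{x^2+Z^2}\geq0.879\sqrt{x^2+a^2}$, so that
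\[
\tau\leq\frac{(|a|+0.08x)^2}{0.879\sqrt{x^2+a^2}}\leq\frac{1.16|a|+0.0064x}{0.879}\leq0.0041.
\]
Lemma \ref{lem:pointwise} now gives (2).
\end{proof}

\subsection{The transition across a cell}
For $a>0$, define
\[
F_+(a)=a\big(0.266\log(1/a)-0.85\big),\qquad F_-(a)=a\big(0.25\log(1/a)-1\big),
\]
and put $F_\pm(0)=0$.

\begin{proposition}\label{prop:transition}
A small solution on a cell has the following properties.
\begin{enumerate}
\item $U\leq2.38A\leq0.0119$ and $|u'|\leq0.079$.
\item If $u(1/2)\leq0$, then $a+\tilde a\geq-0.08A$. If $u(1/2)\geq0$, then $a+\tilde a\leq0.08A$.
\item If $a\geq0$, then $F_-(a)-0.06|\tilde a|\leq\tilde a+\kappa b\leq F_+(a)+0.06|\tilde a|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tilde\varphi(x)=\varphi(y)$, $I=u'\varphi-u\varphi'$ and $\tilde I=u\tilde\varphi'-u'\tilde\varphi$. Then
\begin{equation}\label{eq:I}
I'=3(1-\mu)\frac{u\chi}x,\qquad I(1)=\tilde a.
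\end{equation}
The function $\tilde I$ plays the same role for the reflected solution, and $\tilde I(0)=a$. The Wronskian $\varphi\tilde\varphi'-\varphi'\tilde\varphi$ equals $-\kappa$, so that
\begin{equation}\label{eq:rep}
-\kappa u=I\tilde\varphi+\tilde I\varphi,\qquad -\kappa u'=I\tilde\varphi'+\tilde I\varphi'.
\end{equation}
If $a=0$, all terms below with a factor $a$ are to be read as zero.

\textit{Step 1: the bound on $U$, and (2).}
For $t\geq x$, Lemma \ref{lem:legendre} gives $|\tilde\varphi(x)\chi(t)|/t\leq0.19$. Hence $|(I-\tilde a)\tilde\varphi|\leq0.57\,U\int_x^1|1-\mu|$, and likewise $|(\tilde I-a)\varphi|\leq0.57\,U\int_0^x|1-\mu|$. By \eqref{eq:rep} and Lemma \ref{lem:mu},
\[
\kappa U\leq0.19A+0.57\cdot0.0112\,U,
\]
so $U\leq2.38A$. At $x=1/2$ we have $-\kappa u=\varphi\cdot(I+\tilde I)$ with $\varphi>0$, and
\[
|I+\tilde I-a-\tilde a|\leq3U\int_0^1|1-\mu|\leq0.08A.
\]
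This proves (2).

\textit{Step 2: an auxiliary integral.}
Let $v=(u-a)\chi/x$ for $x\leq0.1$ and $v=u\chi/x$ for $x>0.1$. Then $|v|\leq0.008$ on the first interval, and $|v|\leq\min\{0.012,\,|\tilde a|+0.08y\}$ everywhere. We pair these bounds with the three terms in Lemma \ref{lem:mu}(1):
\begin{align*}
\int_0^1\big(1-s(\alpha/x)\big)|v|&\leq0.008\,\alpha+0.06\,\alpha^2\leq0.0085\,|a|,\\
\int_0^1\big(1-s(\tilde\alpha/y)\big)|v|&\leq\tilde\alpha|\tilde a|+0.04\,\tilde\alpha^2\big(1+\log(1/\tilde\alpha)\big)\leq0.00335\,|\tilde a|,\\
\int_0^1e|v|&\leq0.006\,U\leq0.0143A.
\end{align*}
Therefore
\begin{equation}\label{eq:v}
3\int_0^1|1-\mu||v|\leq0.069|a|+0.053|\tilde a|.
\end{equation}

\textit{Step 3: proof of (3).}
As $\varepsilon\to0$, \eqref{eq:phi0} gives $I(\varepsilon)=-\kappa(b-a)-3\kappa a(\log\varepsilon+C)+o(1)$. For $a>0$ we also have
\[
-\log\varepsilon=\log\frac2a+\int_\varepsilon^\infty\big(1-s(a/x)\big)\frac{\dd x}x+o(1).
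\]
Integrating \eqref{eq:I} from $\varepsilon$ to $1$ and letting $\varepsilon\to0$, we find
\begin{equation}\label{eq:main}
\tilde a+\kappa b=3\kappa a\Big(\log\frac2a-C+\frac13\Big)+E,
\end{equation}
where, with $s=s(a/x)$,
\[
E=3\int_0^1(1-\mu)v\,\dd x+3a\int_0^{0.1}\big((1-s)(\chi+\kappa)+(s-\mu)\chi\big)\frac{\dd x}x+3\kappa a\int_{0.1}^\infty(1-s)\frac{\dd x}x.
\]
By Lemma \ref{lem:legendre}(1) and Lemma \ref{lem:mu}(2),
\begin{align*}
\int_0^{0.1}(1-s)|\chi+\kappa|\frac{\dd x}x&\leq1.1a+0.26e^{-6.4}\leq0.0032,\\
\int_0^{0.1}|s-\mu||\chi|\frac{\dd x}x&\leq0.002\arsinh\frac{0.1}a\leq0.002\Big(\log\frac1a-1.6\Big).
\end{align*}
The last term of $E$ is at most $0.0001a$. Together with \eqref{eq:v}, this gives
\[
|E|\leq a\big(0.006\log(1/a)+0.07\big)+0.053|\tilde a|.
\]
Since $3\kappa=0.2591\ldots$ and $3\kappa(C-\frac13-\log2)=0.925\ldots$, statement (3) follows from \eqref{eq:main}.

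\textit{Step 4: the bound on $u'$.}
For $x\geq M$, we use \eqref{eq:I}, \eqref{eq:v} and Lemma \ref{lem:mu}(2) to get
\[
|I-\tilde a|\leq0.122M+0.3M\int_M^{0.1}|1-\mu|\frac{\dd t}t\leq0.122M+0.3M\Big(\frac14+0.02\log40\Big)\leq0.22M,
\]
where the integral term is absent if $a=0$. In the same way, $|\tilde I-a|\leq0.22M$ for $x\leq1-M$. By \eqref{eq:rep} and Lemma \ref{lem:legendre}(3), $|u'|\leq2.44M/\kappa\leq0.071$ on $[M,1-M]$. Since $|u''|\leq3.12$, we have $|u'|\leq0.079$ on the whole cell.
\end{proof}

For a solution $h$ of \eqref{eq:scalar} on several cells, write
\[
a_k=h(k\pi/2),\qquad m_k=h(k\pi/2+\pi/4).
\]
Suppose that $h$ is $C^1$ and small on the two cells adjacent to $k\pi/2$, and that $a_k\geq0$. Apply Proposition \ref{prop:transition}(3) to the cell on the right and to the reflection of the cell on the left. The two values of $b$ are opposite, so adding gives
\begin{equation}\label{eq:rec}
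2F_-(a_k)-0.06\big(|a_{k+1}|+|a_{k-1}|\big)\leq a_{k+1}+a_{k-1}\leq2F_+(a_k)+0.06\big(|a_{k+1}|+|a_{k-1}|\big).
\end{equation}

\begin{corollary}\label{cor:box}
If $h$ is $C^1$ and small on four consecutive cells, with $a_j,\ldots,a_{j+4}\geq0$, then $a_j+a_{j+4}\leq0.00243<M$.
\end{corollary}

\begin{proof}
The maximum of $2F_+(a)/0.94-\sqrt2\,a$ over $a\geq0$ is
\[
\frac{0.532}{0.94}\exp\Big(-1-\frac{1.7+0.94\sqrt2}{0.532}\Big)<0.00071.
\]
So \eqref{eq:rec} gives $a_{k+1}+a_{k-1}\leq\sqrt2\,a_k+0.00071$ for $k=j+1,j+2,j+3$. Add these three inequalities with weights $1,\sqrt2,1$. The middle terms cancel, leaving $a_j+a_{j+4}\leq(2+\sqrt2)\cdot0.00071$.
\end{proof}

\subsection{Symmetric solutions}
Fix an integer $N\geq4$ and $\psi_0\in\{0,\pi/4\}$. For $\delta>0$, let $h_\delta$ be the solution of \eqref{eq:scalar} with vanishing derivative at $\psi_0$ and
\[
h_\delta(0)=\delta\quad\text{if }\psi_0=0,\qquad h_\delta(\pi/4)=-\delta\quad\text{if }\psi_0=\pi/4.
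\]
It is even about $\psi_0$, so that $a_{-k}=a_k$ in the first case and $a_{1-k}=a_k$ in the second.

We call $\delta$ \emph{admissible} if the following hold:
\begin{itemize}
\item $h_\delta$ exists on $[0,(N+1)\pi/2)$ and is $C^1$ up to the endpoint;
\item $h_\delta$ is strictly small on each of these $N+1$ cells;
\item $a_0,\ldots,a_N>0$ and $m_N<0$.
\end{itemize}

\begin{proposition}\label{prop:shoot}
There is $\delta_N>0$ such that every $\delta\in(0,\delta_N)$ is admissible, and $\delta_N$ satisfies the same conditions except that $m_N=0$. The value $a_{N+1}$ is continuous on $(0,\delta_N]$, positive for small $\delta$, and negative at $\delta_N$.
\end{proposition}

\begin{proof}
\textit{Step 1: small $\delta$ are admissible.}
We first check that small initial data give a small solution on a whole cell. As long as the hypotheses of Lemma \ref{lem:pointwise} hold, Taylor's formula gives
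\[
\frac{|u(x)-a|}x\leq|u'(0)|+3.12\int_0^x\Big(\min\Big\{1,\frac{|a|}t\Big\}+\frac{|u(t)-a|}t\Big)\dd t.
\]
By Gronwall's inequality, $U$ tends to zero with $(a,b)$. So does $\max|u'|$, because $|u''|\leq3.12\min\{1,U/(xy)\}$. The same holds for data at $x=1/2$, since $(x-t)/(t(1-t))\leq2$ for $1/2\leq t\leq x$.

Hence, for small $\delta$, the solution is arbitrarily $C^1$-small on each of the $N+1$ cells in turn, provided the values $a_k$ that it has to pass are non-zero. In particular, we may assume $F_-(a_k)\geq2a_k$ whenever $a_k>0$.

If $\psi_0=0$, Proposition \ref{prop:transition}(3) with $b=0$ gives $a_1\geq a_0>0$. If $\psi_0=\pi/4$, parts (1) and (2) give $a_1=a_0>0$. If $a_k\geq a_{k-1}>0$, then \eqref{eq:rec} gives $a_{k+1}\geq a_k$. So $a_0,\ldots,a_{N+1}>0$, and $m_N<0$ by Proposition \ref{prop:transition}(2).

\textit{Step 2: admissibility is an open condition.}
Since $a_0,\ldots,a_N\neq0$, the solution depends continuously on $\delta$ on $[0,(N+1)\pi/2-\varepsilon]$ for every $\varepsilon>0$. On the remaining short interval, the bound $|u''|\leq3.12$ applies. Thus nearby solutions exist and are $C^1$-close up to the endpoint. This gives openness and the continuity of $a_{N+1}$.

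\textit{Step 3: the first inadmissible value.}
Let $(0,\delta_N)$ be the maximal interval of admissible values starting at zero. It is bounded by smallness. As $\delta\uparrow\delta_N$, a subsequence of the $h_\delta$ converges in $C^1$ to a function $h$, because the second derivatives are bounded. The limit is a small solution on each cell. It satisfies $a_0,\ldots,a_N\geq0$ and $m_N\leq0$, and $a_0>0$ as in Step 1. By Proposition \ref{prop:transition}(2),
\begin{equation}\label{eq:last}
a_{N+1}\geq-1.18\,a_N.
\end{equation}

Suppose that $k\leq N$ is the first positive index with $a_k=0$. Then \eqref{eq:rec} and $a_{k-1}>0$ give $a_{k+1}<0$. This forces $k=N$ and contradicts \eqref{eq:last}. Hence $a_0,\ldots,a_N>0$ and $h=h_{\delta_N}$.

We claim that $h$ is strictly small on every cell. By Proposition \ref{prop:transition}(1), it suffices to show that $|a_k|<M$ for $0\leq k\leq N+1$. Since $N\geq4$ and $h$ is even about $\psi_0$, Corollary \ref{cor:box} gives this for $k\leq N$, and also for $k=N+1$ if $a_{N+1}\geq0$. If $a_{N+1}<0$, we combine \eqref{eq:rec}, \eqref{eq:last} and $F_-(a_N)\geq0.49a_N$:
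\[
1.06\,a_{N-1}\geq0.98\,a_N+0.94|a_{N+1}|\geq1.77|a_{N+1}|.
\]
This proves the claim.

By Step 2, $\delta_N$ is not admissible, so $m_N=0$. Then $h$ is odd about $N\pi/2+\pi/4$, and $a_{N+1}=-a_N<0$.
\end{proof}

\section{Closed Lagrangian submanifolds of the nearly K\"ahler $\CP^3$}

\subsection{Lagrangian tori}

\begin{theorem}\label{thm:tori}
There is a constant $c>0$ such that, for every integer $N\geq4$, the nearly K\"ahler $\CP^3$ contains an embedded Lagrangian three-torus $\mathcal L_N$ with non-constant angle function and volume at least $cN$. In particular, infinitely many of these tori are pairwise non-congruent.
\end{theorem}

\begin{proof}
Take $\psi_0=0$ and $\delta=\delta_N$ in Proposition \ref{prop:shoot}. The solution $h$ is even about $0$ and odd about $(2N+1)\pi/4$. It therefore extends to all of $\mathbb R$, with
\[
h\big(\psi+(2N+1)\pi/2\big)=-h(\psi).
\]
The $a_k$ form runs of $2N+1$ positive terms alternating with runs of $2N+1$ negative terms, and none of them is zero. Hence $0<r<1$, $\rho>0$ and $D>0$ along the whole solution.

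The functions $X,Y,Z,W$ are periodic in $\psi$. Taking continuous square roots $w_1$ and $w_2$, we obtain a periodic trajectory of $V$ in $\mathcal O$. Proposition \ref{prop:reduction} turns it into an embedded Lagrangian torus $\mathcal L_N$. The function $h$ changes sign, because $a_0>0$ and $m_0<0$. Since $\Delta=\rho h$, the angle function vanishes somewhere but not everywhere.

By \eqref{eq:ident}, the trajectory closes up in $\mathcal O/\Sigma$ after an interval of length $n\pi$ only if $a_{k+2n}=(-1)^na_k$ for all $k$. The lengths of the runs then force $2N+1$ to divide $n$. So the trajectory is injective in $\mathcal O/\Sigma$ over $4N+2$ cells.

On the middle half of each cell, the trajectory lies in a compact subset of $\mathcal O$ that does not depend on $N$. On this subset, the areas of the $T$-orbits are bounded below, and $\dd\psi$ is bounded for the quotient metric. Each cell thus contributes at least a fixed positive amount to the volume.
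\end{proof}

\begin{remark}
Because their angle functions are non-constant, the tori $\mathcal L_N$ are not extrinsically homogeneous and do not arise from superminimal surfaces. By \cite{LV}, they are not flat.
\end{remark}

\subsection{Lagrangians through the singular orbits}
The values of $\delta$ for which $a_{N+1}$ vanishes give two more families.

\begin{theorem}\label{thm:lens}
For every $N\geq4$, the nearly K\"ahler $\CP^3$ contains an embedded Lagrangian diffeomorphic to $\RP^3$. For every odd $N\geq5$, it contains one diffeomorphic to $\sphere{1}\times\sphere{2}$. These can be chosen with non-constant angle function and with volume at least $cN$, where $c>0$ is independent of $N$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:shoot}, there is an admissible $\delta$ with $a_{N+1}=0$. By evenness, $h_\delta$ gives a trajectory of $V$ in $\mathcal O$ over $2\psi_0-\psi_1<\psi<\psi_1$, where $\psi_1=(N+1)\pi/2$. Proposition \ref{prop:transition}(3), applied to the reflection of the last cell, gives $|a_N-\kappa\ell(\psi_1)|\leq0.06\,a_N$. Hence $\ell(\psi_1)\neq0$.

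\textit{Step 1: smoothness at an end.}
Consider an end where $\psi$ is a multiple of $\pi$. The other case is the same, with $w_1$ and $w_2$ interchanged. The trajectory converges to a point $p^0$ with $w_2=0$ and $Y\neq0$. The circle $\{w_2=0\}$ consists of zeros of $V$. By \eqref{eq:V}, the linearisation at $p^0$ in the normal directions is $w_2\mapsto\frac i2Y\bar w_2$, with eigenvalues $\pm Y/2$.

The circle is therefore normally hyperbolic near $p^0$. By the stable manifold theorem \cite{HPS}, the trajectory lies on the strong stable or strong unstable manifold of $p^0$. This is a smooth curve through $p^0$ tangent to the $w_2$-plane, and it is invariant under $w_2\mapsto-w_2$. We can thus parametrise it by $t$ so that $p_1,p_2$ are even and $p_3,p_4$ are odd. Then
\[
\big(e^{i\alpha}p_1(t),\,e^{-i\alpha}p_2(t),\,e^{i\beta}p_3(t),\,e^{-i\beta}p_4(t)\big)
\]
is smooth in $\alpha$ and $te^{i\beta}$. Since $p_1^0p_2^0\neq0$, it projects to an immersion at $t=0$. So the Lagrangian of Proposition \ref{prop:reduction} closes up smoothly by adding the circle $T\cdot\pi(p^0)$, and it remains Lagrangian by continuity.

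\textit{Step 2: embeddedness and topology.}
The result is embedded as soon as the two added circles are distinct. It is the union of two solid tori, whose meridians are the isotropy circles at the ends.

Let $\psi_0=\pi/4$. The two ends differ by an odd multiple of $\pi/2$, so $w_2=0$ at one end and $w_1=0$ at the other. The added circles are therefore distinct. The meridians are the $\beta$-circle and the $\alpha$-circle. They generate a subgroup of index two in $\pi_1(T)$, so the Lagrangian is the lens space $\RP^3$.

Let $\psi_0=0$ and let $N$ be odd. Then $w_2=0$ at both ends, so the meridians agree and the Lagrangian is $\sphere{1}\times\sphere{2}$. The $T$-invariant function $|z_1|^2-|z_2|^2$ restricts to $X$, which takes the opposite non-zero values $\pm\ell(\psi_1)$ at the two ends. So the added circles are again distinct.

The statements on the angle function and the volume follow as in the proof of Theorem \ref{thm:tori}.
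\end{proof}

\end{document}
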